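\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ival}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{A short proof of the universal property \\ of the Euclidean interval in a topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Euclidean reals of a topos form the least Cauchy complete set of
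  Dedekind reals that contains the rationals. Escard\'o and Simpson
  proved that their interval $[-1,1]$ is an \emph{interval object}, that
  is, a free cancellative iterative midpoint algebra on two points. We
  give a short proof, in which the only estimate needed is a one-line
  inequality about truncation. The cancellation axiom is never used, so
  the interval is in fact free among all iterative midpoint algebras, in
  every elementary topos with natural numbers object. The method also
  gives short proofs of the companion theorems on superconvex sets and
  topological spaces.
\end{abstract}

\section{Introduction}

We reprove the main theorem of Escard\'o and Simpson~\cite{ES01,ES25},
which identifies the interval object of an elementary topos with natural
numbers object (Theorem~\ref{ThmMain}).

The problem is as follows. We are given a set $A$ with an abstract
midpoint operation $m$, in which infinitely nested midpoints
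\[
M_i\,x_i \;=\; m(x_0,\,m(x_1,\,m(x_2,\,\dots)))
\]
have unique values. Given $a,b\in A$, we want a unique
midpoint-preserving map $f\colon[-1,1]\to A$ with $f(-1)=a$ and
$f(1)=b$. Its values on dyadic rationals are forced. Moreover, once $f$
is known on some numbers $x_i$, which we think of as \emph{digits}, we
must put
\begin{equation}\label{EqnIdea}
f\Bigl(\sum_{i\ge0}2^{-(i+1)}x_i\Bigr) \;=\; M_i\,f(x_i).
\end{equation}
Without excluded middle or countable choice, one such step need not
exhaust the interval. The numbers just reached therefore become digits
in their turn, and a fixed-point argument of Pataraia completes the
process. This much is the plan of~\cite{ES25}. The work lies in showing
that~\eqref{EqnIdea} reaches enough numbers and that it is well defined.
We shorten these two tasks by one observation each.

First, we take the digits from an additive group $H$ of reals, and
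enlarge $H$ by adding all limits of sequences. The new set inherits the
algebraic operations of $H$ by continuity. A greedy algorithm shows that
its elements in $[-1,1]$ all have expansions with digits in $H$.

Second, two expansions of the same number can be made to start with the
same digit, by altering only the first two digits of each. The
alteration is given by a formula, and the midpoint equations show that
it does not change the right-hand side of~\eqref{EqnIdea}. Repeating it
turns both expansions into a common third one.

These observations replace the approximation theorem, the
piecewise-linear case analyses and the auxiliary interval
of~\cite{ES25}, and they make cancellation unnecessary.
Sections~\ref{SecNotions} and~\ref{SecTopos} contain the whole proof,
which assumes only basic properties of the Dedekind reals.
Sections~\ref{SecSet} and~\ref{SecTop} are supplements.

\paragraph{Organisation.}
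(\ref{SecNotions})~Midpoints, iteration and interval objects.
(\ref{SecTopos})~The interval object of a topos.
(\ref{SecSet})~Iterative midpoint sets and superconvexity.
(\ref{SecTop})~The interval object in topological spaces.
(\ref{SecDiscussion})~Discussion and related work.

\section{Midpoints, iteration and interval objects}
\label{SecNotions}

The definitions in this section come from~\cite{ES25}. Its two lemmas
are known~\cite{JK,ES25}, and we prove them to keep the paper
self-contained. Let $\CE$ be an elementary topos with natural numbers
object $\Nat$. We reason in its internal logic, using the language of
sets.

\subsection{Midpoint objects}

\begin{defn}
A \emph{midpoint object} is an object $A$ with a map
$m\colon A\times A\to A$ such that
\begin{align*}
&\textbf{(Idempotency)}   & m(x,x)&=x,\\
&\textbf{(Commutativity)} & m(x,y)&=m(y,x),\\
&\textbf{(Transposition)} & m(m(x,y),m(z,w))&=m(m(x,z),m(y,w)).
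\end{align*}
It is \emph{cancellative} if $m(x,y)=m(x,z)$ implies $y=z$. A
\emph{homomorphism} is a map that preserves $m$.
\end{defn}

Sets of numbers always carry the operation $x\oplus y=(x+y)/2$. We write
$\Dy$ for the dyadic rationals.

\begin{lemma}\label{LemDyadic}
For any midpoint object $A$ and $a,b\in A$, there is a unique
homomorphism $\Dy\cap[-1,1]\to A$ with $-1\mapsto a$ and $1\mapsto b$.
\end{lemma}
\begin{proof}
Define the \emph{mean} of a list of $2^n$ elements of $A$ to be its only
entry if $n=0$, and otherwise the midpoint of the means of its two
halves. The mean is invariant under permutations. For $n=1$ this is
commutativity. For $n\ge2$ we may permute each half, by induction, and
exchange the two middle quarters, by transposition. Conjugation by this
exchange turns a swap of entries in the first and second quarters into a
swap of entries in different halves. That swap and the permutations of
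the halves generate all permutations.

Each $q\in\Dy\cap[-1,1]$ is the average of a list of $2^n$ numbers
$\pm1$. A homomorphism as required must send $q$ to the mean of the
corresponding list of $a$'s and $b$'s. This rule is well defined:
concatenating a list with itself does not change its mean, and lists of
signs with equal length and average are permutations of each other.
Concatenating two lists of equal length shows that the rule preserves
midpoints.
\end{proof}

\subsection{Iteration and interval objects}

\begin{defn}
A midpoint object $A$ is \emph{iterative} if, for all morphisms
$h\colon X\to A$ and $t\colon X\to X$, exactly one morphism
$u\colon X\to A$ solves the equation $u(x)=m(h(x),u(t(x)))$. An
\emph{interval object} is initial among cancellative iterative midpoint
objects equipped with two global points.
\end{defn}

\begin{lemma}\label{LemIter}
A midpoint object $A$ is iterative if and only if there is a morphism
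$M\colon A^\Nat\to A$ that internally satisfies
\begin{align*}
&\textbf{\textup{(Unfolding)}} && M_i\,x_i=m(x_0,M_i\,x_{i+1}),\\
&\textbf{\textup{(Canonicity)}} &&
  \text{if $y_n=m(x_n,y_{n+1})$ for all $n$, then $y_0=M_i\,x_i$.}
\end{align*}
In that case,
\begin{equation}\label{EqnM}
M_i\,x=x \qquad\text{and}\qquad M_i\,m(x_i,y_i)=m(M_i\,x_i,\,M_i\,y_i).
\end{equation}
\end{lemma}
\begin{proof}
If $A$ is iterative, let $M$ be the solution for the head and tail maps
of $A^\Nat$. For canonicity, let $X$ be the object of pairs of sequences
$(x,y)$ that satisfy its hypothesis, let $h(x,y)=x_0$, and let $t$ shift
both sequences. Then $y_0$ and $M_i\,x_i$ are both solutions, so they
agree. Conversely, $u(x)=M_i\,h(t^i(x))$ is a solution by unfolding, and
the only one by canonicity.

For~\eqref{EqnM}, apply canonicity to a constant sequence, using
idempotency, and to $n\mapsto m(M_i\,x_{n+i},M_i\,y_{n+i})$, using
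unfolding and transposition.
\end{proof}

\section{The interval object of a topos}
\label{SecTopos}

Let $\Real_D$ be the Dedekind reals of $\CE$, see~\cite[\S D4.7]{Elephant}.
They form an archimedean lattice-ordered ring containing $\Rat$, in
which every Cauchy sequence with a modulus converges. For
$X\subseteq\Real_D$, put
\begin{align*}
\Ival(X) &= \{x\in X \mid -1\le x\le1\},\\
\cl X &= \{z\in\Real_D \mid \exists (z_n)\in X^\Nat.\ \forall n.\ |z-z_n|\le2^{-n}\}.
\end{align*}
By passing to subsequences, one sees that $\cl X$ consists of the limits
of the Cauchy sequences in $X$ that have a modulus. So $X$ is
\emph{Cauchy complete} precisely when $\cl X=X$. The \emph{Euclidean
reals} $\Real_E$ are the intersection of all Cauchy complete subsets of
$\Real_D$ containing $\Rat$, and $\Ival_E=\Ival(\Real_E)$. For a real
$w$ and a sequence $(x_i)$ in $\Ival(\Real_D)$, we write
\[
\tr(w)=\max(-1,\min(w,1)), \qquad\qquad
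\bigoplus_i x_i=\sum_{i\ge0}2^{-(i+1)}x_i .
\]

\begin{theorem}\label{ThmMain}
\leavevmode
\begin{enumerate}
\item\label{Main1} $\Ival_E$ contains $\pm1$ and is closed under
  $x\oplus y$, $-x$ and $\tr(2x)$.
\item\label{Main2} $(\Ival_E,\oplus)$ is cancellative and iterative. For
  every iterative midpoint object $A$ with global points $a,b$, there is
  a unique homomorphism $\Ival_E\to A$ with $-1\mapsto a$ and
  $1\mapsto b$. In particular, $(\Ival_E,\oplus,-1,1)$ is an interval
  object in $\CE$.
\end{enumerate}
\end{theorem}

This is the theorem of~\cite[\S6]{ES25}, except that $A$ is there
required to be cancellative. In the terminology of that paper,
statement~\ref{Main1} says that $\Ival_E$ is a magnifiable symmetric
subalgebra of the Dedekind interval.

\begin{defn}
An \emph{admissible group} is an additive subgroup of $\Real_D$ that
contains $1$ and is closed under halving and $\tr$.
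\end{defn}

The group $\Dy$ is admissible, and it is contained in every admissible
group. If $H$ is admissible then so is $\cl H$, because subtraction,
halving and $\tr$ are Lipschitz. The main step of the proof is the
following proposition, which is proved in~\S\ref{SubSecExt}.

\begin{prop}[Extension]\label{PropExt}
Let $A$ be an iterative midpoint object. Internally in $\CE$, for every
admissible group $H$, every homomorphism $f\colon\Ival(H)\to A$ extends
uniquely to a homomorphism $\Ival(\cl H)\to A$.
\end{prop}

Since $\cl H$ need not be Cauchy complete~\cite{Lubarsky}, this step has
to be repeated. The next lemma does that for us. Directed families are
understood to be inhabited.

\begin{lemma}[Pataraia~\cite{Pataraia}]\label{LemPat}
Let $\CF$ be an inhabited family of subsets of a set, closed under
directed unions. Every monotone map $\varphi\colon\CF\to\CF$ with
$H\subseteq\varphi(H)$ for all $H$ has a fixed point.
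\end{lemma}
\begin{proof}
The set $\Phi$ of all such maps contains the identity and is closed
under composition, and $\psi(\chi(H))$ includes both $\psi(H)$ and
$\chi(H)$ for $\psi,\chi\in\Phi$. So the union
$\tau(H)=\bigcup_{\psi\in\Phi}\psi(H)$ is directed, and defines a member
$\tau$ of $\Phi$. Then $\varphi\circ\tau\in\Phi$, whence
$\varphi(\tau(H))\subseteq\tau(H)$. Thus $\tau(H)$ is a fixed point for
any $H\in\CF$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}

Fix $A$, $a$ and $b$ as in the theorem. Let $\CF$ consist of the
admissible groups $H\subseteq\Real_E$ for which there is exactly one
homomorphism $\Ival(H)\to A$ with $-1\mapsto a$ and $1\mapsto b$. It
contains $\Dy$ by Lemma~\ref{LemDyadic}, and it is closed under
$H\mapsto\cl H$ by Proposition~\ref{PropExt}. It is also closed under
directed unions: by uniqueness, the homomorphisms on the members of a
directed family are compatible with inclusions, so they glue to a unique
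homomorphism on the union.

By Lemma~\ref{LemPat}, some $H\in\CF$ satisfies $H=\cl H$. This $H$ is
Cauchy complete and contains $\cl\Dy\supseteq\Rat$, so $H=\Real_E$. Thus
$\Real_E\in\CF$. As internal unique existence determines a unique
morphism, this is the required universal property.

Taking $A$ to be terminal, we see in particular that $\Real_E$ is
admissible, which gives statement~\ref{Main1}. Cancellation for $\oplus$
is clear. Finally, $\Ival_E$ is closed under $\bigoplus$ because
$\Real_E$ is admissible and Cauchy complete. This operation satisfies
unfolding. It satisfies canonicity because the equations
$y_n=x_n\oplus y_{n+1}$ imply $|y_0-\bigoplus_i x_i|\le2^{1-n}$ for all
$n$. So $\Ival_E$ is iterative by Lemma~\ref{LemIter}. \qed

\subsection{Proof of Proposition~\ref{PropExt}}
\label{SubSecExt}

Fix $A$, $H$ and $f$ as in the proposition. The estimate we need is
\begin{equation}\label{EqnTr}
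|v-w|\le\varepsilon \quad\text{and}\quad |v|\le1+\varepsilon
\qquad\text{imply}\qquad |v-\tr(w)|\le\varepsilon .
\end{equation}
It holds because
$v-\varepsilon\le\min(w,1)\le\tr(w)\le\max(-1,w)\le v+\varepsilon$.

\begin{lemma}[Expansion]\label{LemExpand}
$\Ival(\cl H)=\{\bigoplus_i x_i \mid (x_i)\in\Ival(H)^\Nat\}$.
\end{lemma}
\begin{proof}
The partial sums of $\bigoplus_i x_i$ lie in $H$, which gives one
inclusion. For the other, let $|z|\le1$, and let $(z_n)$ be a sequence
in $H$ with $|z-z_n|\le2^{-n}$. Define $s_n\in H$ and $x_n\in\Ival(H)$ by
\[
s_0=0,\qquad x_n=\tr\bigl(2^{n+1}(z_{n+1}-s_n)\bigr),\qquad
s_{n+1}=s_n+2^{-(n+1)}x_n .
\]
We claim that $|z-s_n|\le2^{-n}$, so that $z=\bigoplus_i x_i$. This holds
for $n=0$. If it holds for $n$, then $v=2^{n+1}(z-s_n)$ satisfies
$|v|\le2$ and is within $1$ of $2^{n+1}(z_{n+1}-s_n)$.
By~\eqref{EqnTr} with $\varepsilon=1$, we get $|v-x_n|\le1$, which is
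the claim for $n+1$.
\end{proof}

\begin{lemma}[Carrying]\label{LemCarry}
If $x,y,x',y'\in\Ival(H)$ and $2x+y=2x'+y'$ then, for all $w\in A$,
\[
m(fx,\,m(fy,w))=m(fx',\,m(fy',w)).
\]
\end{lemma}
\begin{proof}
Put $z=y\oplus y'$. The hypothesis gives $x\oplus y=x'\oplus z$. Hence
\begin{align*}
m(fx,\,m(fy,w))
 &= m(m(fx,fy),\,m(fx,w))  && \text{idempotency, transposition}\\
 &= m(m(fx',fz),\,m(fx,w)) && \text{$f$ is a homomorphism}\\
 &= m(m(fx',fx),\,m(fz,w)) && \text{transposition.}
\end{align*}
Both the hypothesis and the last expression are symmetric in $(x,y)$ and
$(x',y')$.
\end{proof}

\begin{lemma}[Common expansion]\label{LemCommon}
If $x,y\in\Ival(H)^\Nat$ and $\bigoplus_i x_i=\bigoplus_i y_i$, then
$M_i\,fx_i=M_i\,fy_i$.
\end{lemma}
\begin{proof}
Define
\[
p=2x_0+x_1,\qquad q=2y_0+y_1,\qquad e=\tr\Bigl(\frac{p+q}{4}\Bigr)\in\Ival(H).
\]
Both $p$ and $q$ are within $1$ of $4\bigoplus_i x_i$, so $|p-q|\le2$.
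Also $|p|,|q|\le3$. Applying~\eqref{EqnTr} with $\varepsilon=1/2$ and
$w=(p+q)/4$ to $v=p/2$ and to $v=q/2$, we obtain $|p-2e|\le1$ and
$|q-2e|\le1$. Therefore
\[
x'=(p-2e,\,x_2,\,x_3,\,\dots),\qquad y'=(q-2e,\,y_2,\,y_3,\,\dots)
\]
are sequences in $\Ival(H)$. They satisfy the hypothesis of the lemma
again, since $\bigoplus_i x'_i$ and $\bigoplus_i y'_i$ both equal
$2\bigoplus_i x_i-e$. By unfolding and Lemma~\ref{LemCarry}, we may
replace the leading digits $x_0,x_1$ by $e,\,p-2e$, and $y_0,y_1$ by
$e,\,q-2e$. That is,
\[
M_i\,fx_i=m(fe,\,M_i\,fx'_i),\qquad M_i\,fy_i=m(fe,\,M_i\,fy'_i).
\]
Now iterate the function $(x,y)\mapsto(x',y')$, which requires no
choice, and let $e_0,e_1,\dots$ be the successive values of $e$. By
canonicity, $M_i\,fx_i$ and $M_i\,fy_i$ are both equal to $M_n\,fe_n$.
\end{proof}

By Lemmas~\ref{LemExpand} and~\ref{LemCommon}, the formula
\[
\cl f\Bigl(\bigoplus_i x_i\Bigr)=M_i\,fx_i \qquad\qquad (x_i\in\Ival(H))
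\]
defines a function $\cl f\colon\Ival(\cl H)\to A$. It extends $f$ by the
first equation of~\eqref{EqnM}. It is a homomorphism by the second,
since $(\bigoplus_i x_i)\oplus(\bigoplus_i y_i)=\bigoplus_i(x_i\oplus y_i)$.
If $g$ is any homomorphism extending $f$, then the elements
$w_n=g(\bigoplus_i x_{n+i})$ satisfy $w_n=m(fx_n,w_{n+1})$, so $g=\cl f$
by canonicity. This proves Proposition~\ref{PropExt}, and with it
Theorem~\ref{ThmMain}. \qed

\begin{rem}
Any other endpoints $a<b$ in $\Real_E$ give an isomorphic interval, by
an affine change of variable. Indeed, for $c\in\Real_E$, the set
$\{x\mid cx\in\Real_E\}$ is Cauchy complete and contains $\Dy$, so
$\Real_E$ is a ring. If $c>0$ then $2^{-k}\le c\le2^k$ for some $k$, so
$1/c=2^{-k}\sum_n(1-2^{-k}c)^n$ also lies in $\Real_E$.
\end{rem}

\section{Iterative midpoint sets and superconvexity}
\label{SecSet}

From now on we work classically, with the axiom of choice. Here
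$\Real_E=\Real$, so Theorem~\ref{ThmMain} says that $[-1,1]$ is the free
iterative midpoint set on two generators. We show that common expansions
also yield the equivalence with superconvex sets of~\cite[\S4]{ES25}.

For a set $S$, let $\Delta S$ be the set of functions
$\lambda\colon S\to[0,1]$ with sum $1$, and let $\delta_s$ be the point
mass at $s$. Under the pointwise operations $\oplus$ and $\bigoplus$,
this is an iterative midpoint set. A \emph{superconvex set}~\cite{Koenig}
is a set $A$ with an element $\sum_i\lambda_ix_i$ for each set $I$, each
$\lambda\in\Delta I$ and each $x\in A^I$, subject to
\begin{equation}\label{EqnSuper}
\sum_i\delta_j(i)\,x_i=x_j,\qquad
\sum_i\lambda_i\Bigl(\sum_j\mu_{ij}x_j\Bigr)
 =\sum_j\Bigl(\sum_i\lambda_i\mu_{ij}\Bigr)x_j .
\end{equation}
Maps preserving these operations are \emph{superaffine}. Below,
$\alpha$ and $\alpha_n$ range over $(0,1)$, with $\beta=1-\alpha$ and
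$\beta_n=1-\alpha_n$. A superconvex set is \emph{cancellative} if
$\alpha x+\beta z=\alpha y+\beta z$ implies $x=y$. It is
\emph{iterative} if the equations $x_n=\alpha_ny_n+\beta_nx_{n+1}$, with
$\prod_{j<n}\beta_j\to0$, imply
$x_0=\sum_i(\alpha_i\prod_{j<i}\beta_j)\,y_i$.

\begin{theorem}[Escard\'o and Simpson]\label{ThmSuper}
\leavevmode
\begin{enumerate}
\item\label{S1} An iterative superconvex set is an iterative midpoint
  set under $m(x,y)=\frac12x+\frac12y$.
\item\label{S2} An iterative midpoint set has exactly one superconvex
  structure inducing $m$. This structure is iterative, and it is
  cancellative if and only if $m$ is.
\item\label{S3} The homomorphisms between iterative midpoint sets are
  exactly the superaffine maps.
\end{enumerate}
\end{theorem}

\subsection{Free iterative midpoint sets}

\begin{prop}\label{PropFree}
If $A$ is an iterative midpoint set then, for each $x\in A^S$, there is
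a unique homomorphism $F_x\colon\Delta S\to A$ with $F_x(\delta_s)=x_s$
for all $s$.
\end{prop}
\begin{proof}
Let $DS\subseteq\Delta S$ consist of the functions with finite support
and dyadic values. The proof of Lemma~\ref{LemDyadic}, applied to lists
over $S$, shows that $DS$ is the free midpoint set on $S$. Let
$f\colon DS\to A$ be the homomorphism determined by $x$.

For each $\lambda\in\Delta S$, choose $d_\lambda\in DS$ with
$d_\lambda(s)<2\lambda(s)$ whenever $d_\lambda(s)>0$. To find one,
restrict $\lambda$ to a finite part of its support with mass greater
than $1/2$, normalise, and take a close dyadic approximation. Put
$\lambda'=2\lambda-d_\lambda\in\Delta S$, and let $F_x$ be the solution
of $F_x(\lambda)=m(fd_\lambda,F_x(\lambda'))$. Call
$R\subseteq\Delta S\times A$ \emph{stable} if, for each
$(\lambda,u)\in R$, there is $u'$ with $(\lambda',u')\in R$ and
$u=m(fd_\lambda,u')$. By dependent choice and canonicity,
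\begin{equation}\label{EqnStable}
\text{if $R$ is stable and $(\lambda,u)\in R$, then $u=F_x(\lambda)$.}
\end{equation}

We claim that the pairs $(\bigoplus_i\rho_i,\,M_i\,f\rho_i)$, for
$\rho\in(DS)^\Nat$, form a stable relation. Let
$\lambda=\bigoplus_i\rho_i$. The finitely many inequalities required of
$d_\lambda$ are strict, so $d_\lambda\le\sum_{i\le n}2^{-i}\rho_i$ for
some $n$. The difference has finite support, dyadic values and mass
$1-2^{-n}$. Cutting it into small equal dyadic pieces and regrouping, we
find $\sigma_0,\dots,\sigma_{n-1}\in DS$ with
\[
\sum_{i\le n}2^{-i}\rho_i=d_\lambda+\sum_{i<n}2^{-(i+1)}\sigma_i .
\]
Put $\sigma_i=\rho_{i+1}$ for $i\ge n$, so that
$\bigoplus_i\sigma_i=\lambda'$. Unfold $M_i\,f\rho_i$ and
$m(fd_\lambda,M_i\,f\sigma_i)$ as far as their common tail
$M_i\,f\rho_{n+1+i}$. The results are finite midpoint expressions that
give the same weight to each generator and to the tail. They are equal
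because $D(S+1)$ is free, and the claim follows.

Thus $F_x(\bigoplus_i\rho_i)=M_i\,f\rho_i$. Every $\lambda$ has an
expansion of this form, with digits
$d_\lambda,d_{\lambda'},d_{\lambda''},\dots$. The last paragraph of the
proof of Proposition~\ref{PropExt} now shows that $F_x$ is the unique
homomorphism extending $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmSuper}}

For statement~\ref{S1}, put $M_i\,x_i=\sum_i2^{-(i+1)}x_i$ and use
Lemma~\ref{LemIter}. The midpoint equations and unfolding follow
from~\eqref{EqnSuper}, and canonicity is the case $\alpha_n=1/2$ of
iterativity.

Now let $A$ be an iterative midpoint set. In any superconvex structure
inducing $m$, the map $\lambda\mapsto\sum_i\lambda_ix_i$ is a
homomorphism sending $\delta_i$ to $x_i$. So the only possible
definition is $\sum_i\lambda_ix_i=F_x(\lambda)$. It induces $m$ and
satisfies the first law of~\eqref{EqnSuper}. The two sides of the second
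law are homomorphisms in $\lambda$ that agree on point masses, so they
are equal. For the same reason $k\circ F_x=F_{k\circ x}$ for every
homomorphism $k$, which is the non-trivial half of statement~\ref{S3}.

Suppose that $m$ is cancellative and $\alpha x+\beta z=\alpha y+\beta z$.
Mixing both sides with $z$ reduces $\alpha$ to some $2^{-n}$, and then
$n$ cancellations give $x=y$. The converse is the case $\alpha=1/2$.

For iterativity, let $x_n=\alpha_ny_n+\beta_nx_{n+1}$ with
$\prod_{j<n}\beta_j\to0$. Define $\nu_n\in\Delta\Nat$ by
$\nu_n(i)=\alpha_i\prod_{n\le j<i}\beta_j$ for $i\ge n$, and
$\nu_n(i)=0$ for $i<n$. In $\Delta\Nat\times A$, the points
$P_n=(\nu_n,x_n)$ and $Q_n=(\delta_n,y_n)$ satisfy
$P_n=\alpha_nQ_n+\beta_nP_{n+1}$. Let $R$ be the set of their finite
convex combinations. Any $(\lambda,u)\in R$ is, for all large $n$, a
combination of $Q_0,\dots,Q_{n-1},P_n$, in which the coefficient of
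$Q_i$ is necessarily $\lambda(i)$. Take $n$ beyond the support of
$d_\lambda$, double all the coefficients, and subtract $d_\lambda(i)$
from that of $Q_i$. This gives $(\lambda',u')\in R$ with
$u=m(F_y(d_\lambda),u')$. So $R$ is stable with respect to the family
$y$, and~\eqref{EqnStable} gives $x_0=F_y(\nu_0)$, as required. \qed

\section{The interval object in topological spaces}
\label{SecTop}

The topological theorem of~\cite[\S5]{ES25} follows by the quotient
argument given there, with properness supplying the stability of the
quotient under products.

\begin{corollary}
With its usual topology, $[-1,1]$ is a \emph{parametrised} interval
object in topological spaces. More precisely, it is cancellative and
iterative, and for every iterative midpoint space $A$ and continuous
$a,b\colon P\to A$, there is a unique continuous
$h\colon P\times[-1,1]\to A$ such that each $h(p,-)$ is a homomorphism
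with $-1\mapsto a(p)$ and $1\mapsto b(p)$.
\end{corollary}
\begin{proof}
The interval is an iterative space because $\bigoplus$ is continuous.
Applying the iterativity of $A$ to discrete spaces shows that its
underlying set is iterative, and applying it to the product space
$A^\Nat$ shows that $M$ is continuous. Theorem~\ref{ThmMain}, in the
category of sets, gives a unique function $h$. For $s\in\{-1,1\}^\Nat$,
canonicity gives $h(p,\bigoplus_i s_i)=M_i\,h(p,s_i)$, which is
continuous in $(p,s)$. The map $\bigoplus\colon\{-1,1\}^\Nat\to[-1,1]$
is a continuous surjection of compact Hausdorff spaces, hence proper.
Its product with the identity of $P$ is therefore a closed surjection,
hence a quotient map. So $h$ is continuous.
\end{proof}

\section{Discussion and related work}
\label{SecDiscussion}

The closest earlier argument is that of Escard\'o and
Simpson~\cite[\S6]{ES25}, which Booij~\cite{Booij} transfers to homotopy
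type theory. We have kept its outline: start from the dyadics, extend
by~\eqref{EqnIdea}, and apply Pataraia's lemma. Three parts of it are no
longer needed.
\begin{enumerate}
\item There, \eqref{EqnIdea} is justified by an approximation theorem
  for cancellative algebras~\cite[\S3]{ES25}. The approximation property
  is equivalent to cancellation, so that route cannot give the stronger
  statement proved here. Lemmas~\ref{LemCarry} and~\ref{LemCommon} take
  its place.
\item The set of expansions is shown there to be closed under truncated
  doubling~\cite[\S6.2]{ES25}. This uses a recursion on truncated digits
  and two piecewise-linear identities, whose verifications split into
  five and three cases and depend on the double-negation separatedness
  of the reals. For $\cl H$, closure under the operations is immediate,
  and Lemma~\ref{LemExpand} identifies $\Ival(\cl H)$ with the set of
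  expansions.
\item The universal property is first proved there for an auxiliary
  interval, which is then shown to be Cauchy complete and equal to
  $\Ival_E$. Here the fixed point is $\Real_E$ itself.
\end{enumerate}

Freeness without cancellation was already known in two other settings.
For classical sets it is proved in~\cite[\S4]{ES25}, where
Proposition~\ref{PropFree} is deduced from Theorem~\ref{ThmSuper}. That
proof flattens infinite terms and then rewrites one dyadic expansion
into another, digit by digit. This rewriting is the nearest relative of
Lemma~\ref{LemCommon} and of our proof of Proposition~\ref{PropFree};
the difference is that we move both expansions towards a third.
Rischel~\cite[Lemmas~4.12 and~4.13]{Rischel} also obtains the freeness
of the interval and of $\Delta S$ in sets, the former through binary
expansions, which are not available in a general topos. For locales,
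Vickers~\cite{Vickers} proves freeness of the localic interval among all
iterative midpoint algebras, using a proper surjection from Cantor
space. To our knowledge, the statement without cancellation is new for
the Euclidean interval of a topos.

Lemma~\ref{LemExpand} has precedents in the theory of MV-algebras.
Passing between a unit interval and its enveloping lattice-ordered group
is the idea of Mundici's equivalence~\cite{Mundici}. The use of
$\bigoplus$ to express limits goes back to Isbell~\cite{Isbell} and was
developed by Marra and Reggio~\cite{MR}. Abbadini, Marra and
Spada~\cite{AMS} use algebraic terms to turn an arbitrary sequence into
a rapidly converging one, much as $(z_n)$ is turned into $(s_n)$ above.

Power objects enter our proof through the definitions of the reals and
through the fixed-point step. We leave open whether that step can be
replaced by the induction principle of the higher inductive reals
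studied in~\cite{Booij}, so as to obtain Theorem~\ref{ThmMain} without
propositional resizing.

\end{document}
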